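\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The complexity of ranking multivariate risks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimension one, Kusuoka's representation reduces the comparison of two risks
by all law invariant coherent risk measures to a comparison of Expected
Shortfalls. We show that this reduction has no efficient substitute in high
dimension. For strongly log-concave, almost Gaussian risks in $\R^d$, deciding
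with margin $\eps$ whether every maximal correlation measure ranks the risk
below a standard Gaussian vector takes $(1/\eps)^{\Theta(d)}$ evaluations of the
density. For any single measure, $1/\eps$ evaluations are enough. The lower
bound extends to the existence of a martingale transport, to projection in the
convex order and to optimal risk sharing. When the density is given by a
program, estimating the largest excess risk is at least as hard as simulating a
quantum computer. The proofs embed orthogonal circuits of exponential width in
the convex order.
\end{abstract}

\maketitle

\noindent{\footnotesize\textbf{MSC 2020 subject classification}: 91G70, 60E15,
49Q22, 68Q17}

\section*{Introduction}

Kusuoka \cite{Kus} proved that the law invariant coherent measures of a scalar
risk are all built from one family, the Expected Shortfalls. Whether all these
measures agree that one risk is smaller than another can therefore be checked by
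comparing two curves. Ekeland, Galichon and Henry \cite{EGH}, following
R\"uschendorf \cite{Rus}, singled out the building blocks for risks with values
in $\R^d$. These are the maximal correlation measures $\varrho_\mu$, which they
characterized by an axiom of strong coherence and computed by optimal
transportation.

There is now one building block for each baseline distribution $\mu$ on $\R^d$,
and the axioms do not say which to use. A comparison of two risks is independent
of this choice exactly when the risks are ordered in the \emph{convex order}
(see \cite{WZ}). This order is also the criterion for efficient multivariate risk
sharing \cite{CDG}. By Strassen's theorem \cite{Str} it is the condition for the
existence of a martingale transport, on which model-free pricing rests
\cite{BHP}. It is strictly stronger than the comparison of the Expected
Shortfalls of all portfolios (see \cite{KM}). Numerical methods for it replace
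the two laws by discrete approximations \cite{ACJ,GO,KKRW}, whose size must in
general be exponential in $d$. One would hope to do much better for log-concave
laws, since randomized algorithms sample and integrate these in polynomial time
\cite{DFK,LV}.

We show that this is impossible, and we determine the complexity of the problem
up to the constant in the exponent. One of the two risks will be a standard
Gaussian vector. The other will be so close to Gaussian that any given
$\varrho_\mu$ is determined within $\eps$ by $1/\eps$ evaluations of its density.
Nevertheless, for all large $d$ and all $\eps\le d^{-C}$, deciding whether all the
$\varrho_\mu$ rank it below the Gaussian, or whether one of them ranks it higher
by $\eps$, takes $(1/\eps)^{\Theta(d)}$ evaluations (Theorem~\ref{thm:query}).
This bound is unconditional, and it covers adaptive randomized algorithms with
access to all derivatives of the density. A bound $\exp(d^{c})$ persists for
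margins close to the largest possible (Theorem~\ref{thm:large}). Knowing a
formula for the density does not remove the obstacle, unless integers can be
factored in polynomial time (Theorem~\ref{thm:explicit}). Finally, the
exponential bound passes to one fixed convex risk functional, the value of a
simple risk sharing problem between two agents (Theorem~\ref{thm:sharing}).

The closest earlier hardness results are of a different kind. Barycenters of many
discrete measures are NP-hard \cite{AB}, semi-discrete transport is \#P-hard at
high precision \cite{TSK}, and Wasserstein distances between general laws need
exponentially many samples \cite{NR}. We know of no earlier superpolynomial lower
bound for the convex order between log-concave laws whose densities can be
evaluated. Our new ingredient is Theorem~\ref{thm:embed}, which turns a linear
relation between two exponentially long vectors into a relation of convex order.
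We combine it with the ``Forrelation'' lower bound of Aaronson and Ambainis
\cite{AA}. The device of unrolling a circuit along a clock variable is borrowed
from quantum complexity theory, where it serves for instance in \cite{HHL}.

Section~\ref{sec:rank} sets up the ranking problem and treats the case of a
single risk measure. Section~\ref{sec:embed} proves the embedding theorem.
Section~\ref{sec:num} draws its consequences for computation. The classical
results that we use are collected in the Appendix.

\subsection*{Notations and conventions}
As in \cite{EGH}, $L^2_d$ is the space of square integrable random vectors in
$\R^d$ on a standard nonatomic probability space, and these vectors represent
losses. We write $X\sim\mu$ when $X$ has law $\mu$. For a law $\mu$ with finite
second moment,
\[
\varrho_\mu(X)=\sup\{\E[X\cdot U]:\ U\sim\mu\}.
\]
This is the largest correlation over all couplings of the two laws, and it may
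also be computed by fixing $U$ and rearranging $X$ \cite[Lemma~1]{EGH}. We write
$X\cx Y$ if $\E u(X)\le\E u(Y)$ for every convex $u:\R^d\to\R$. The standard
Gaussian law on $\R^d$ and its density are both denoted by $\gamma$, or by
$\gamma_1$ when $d=1$, and $G\sim\gamma$. The letters $c,C$ stand for positive
absolute constants which may change from line to line. Constants implied by
$O(\cdot)$ are absolute too.

\section{Ranking risks by all coherent measures}\label{sec:rank}

\subsection{Motivation: unanimity}
Suppose that a firm replaces a benchmark exposure $G$ by an exposure $X$, and
claims that no regulator can regard this as an increase in risk. The following
quantity measures how far the claim is from being true.

\begin{definition}[Excess risk]
For $X\in L^2_d$, let
\[
\Delta(X)=\sup\{\varrho_\mu(X)-\varrho_\mu(G):\ \mu([0,1]^d)=1\}.
\]
\end{definition}

Restricting the baseline to the unit cube fixes the scale of $\varrho_\mu$ and
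makes it monotone in each coordinate. The choice $\mu=\delta_0$ shows that
$\Delta\ge0$. The link with convex functions is classical, and we record it in
the form needed below.

\begin{proposition}\label{prop:convex}
\emph{(i)} If $X\cx G$, then $\varrho(X)\le\varrho(G)$ for every law invariant,
convex, lower semicontinuous $\varrho:L^2_d\to\R$. In particular $\Delta(X)=0$.

\emph{(ii)} If $u$ is the maximum of finitely many affine functions with
gradients in $[0,1]^d$, then $\Delta(X)\ge\E u(X)-\E u(G)$.
\end{proposition}

\begin{proof}
(i) Let $U\in L^2_d$ have law $\mu$. By Proposition~\ref{prop:strassen}, on an
extension of the space there is $G'\sim\gamma$ with $\E[G'\mid X,U]=X$. Hence
\[
\E[U\cdot X]=\E[U\cdot G']\le\varrho_\mu(G)
=\sup_{\tilde G\sim\gamma}\E[U\cdot\tilde G]\le\varrho(G)+\varrho^*(U),
\]
where $\varrho^*$ is the conjugate of $\varrho$. The Fenchel--Moreau theorem gives
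the claim.

(ii) Let $U$ be the gradient of the first affine function that attains the
maximum at $X$, and let $\mu$ be its law. Then $X\cdot U=u(X)+u^*(U)$, so
$\varrho_\mu(X)\ge\E u(X)+\int u^*d\mu$. Young's inequality gives
$\varrho_\mu(G)\le\E u(G)+\int u^*d\mu$.
\end{proof}

\subsection{Almost Gaussian risks}
A lower bound is stronger when the class of inputs is smaller, so we work with a
very restricted class.

\begin{definition}[Almost Gaussian laws]
For $0<\eta\le1/4$, let $\mathcal N_d(\eta)$ be the set of laws $(1+h)\gamma$,
where $h$ is smooth and compactly supported, $\int h\,d\gamma=0$, and
$|h|$, $|\nabla h|$ and $\|D^2h\|_{\mathrm{op}}$ are everywhere at most $\eta$.
\end{definition}

For such a law, the Hessian of minus the logarithm of the density lies between
$(1-2\eta)I$ and $(1+2\eta)I$.

\begin{definition}[The ranking problem]
A \emph{query} at $z\in\R^d$ returns the exact values at $z$ of the density of $X$
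and of all its derivatives. An algorithm may choose its queries adaptively and at
random, and may do any amount of computation between them. It \emph{ranks with
margin $\eps$} on a class of laws if, for each law in the class, it accepts with
probability at least $2/3$ when $X\cx G$, and rejects with probability at least
$2/3$ when $\Delta(X)\ge\eps$. We denote by $Q(d,\eta,\eps)$ the least worst-case
number of queries of such an algorithm on $\mathcal N_d(\eta)$.
\end{definition}

By Strassen's theorem, this is also the problem of deciding, with a margin,
whether there is a martingale transport from $X$ to $G$.

\subsection{The case of a single risk measure}
On $\mathcal N_d(\eta)$, each maximal correlation measure is almost linear in the
density. For a baseline $\mu$ on $[0,1]^d$, let $\phi_\mu$ be the convex function
whose gradient maps $\gamma$ to $\mu$ (Proposition~\ref{prop:brenier}), normalized
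by $\int\phi_\mu\,d\gamma=0$. The Gaussian Poincar\'e inequality gives
$\int\phi_\mu^2\,d\gamma\le d$.

\begin{proposition}\label{prop:single}
If $X\sim(1+h)\gamma\in\mathcal N_d(\eta)$, then
\[
\Big|\varrho_\mu(X)-\varrho_\mu(G)-\int\phi_\mu h\,d\gamma\Big|\le2\sqrt d\,\eta^2 .
\]
Consequently, for $d\ge2$, $\eps\le d^{-C}$ and $\eta=\eps^{2/3}$, any given
$\varrho_\mu(X)$ can be estimated within $\eps$, with probability at least $2/3$,
from at most $1/\eps$ queries.
\end{proposition}

\begin{proof}
Inequality \eqref{eq:dual} gives
$\varrho_\mu(X)-\varrho_\mu(G)\le\int\phi_\mu h\,d\gamma$. For the other direction
we use Moser's flow. Let $\mathsf P_t$ be the Ornstein--Uhlenbeck semigroup and
$\zeta=\int_0^\infty e^{-t}\mathsf P_t\nabla h\,dt$. Then $|\zeta|\le\eta$,
$\|D\zeta\|_{\mathrm{op}}\le\eta/2$ and $-\operatorname{div}(\gamma\zeta)=h\gamma$.
The densities $(1+th)\gamma$ thus solve the continuity equation for the bounded
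Lipschitz field $\zeta/(1+th)$. Its flow $X_t$, started at $G$, has $X_1$
distributed as $X$. Since $|X_t-G|\le4\eta/3$, the velocity differs from
$\zeta(G)$ by at most $\frac43\eta^2+\frac23\eta^2$. Therefore
\[
\varrho_\mu(X)\ge\E[\nabla\phi_\mu(G)\cdot X_1]
\ge\varrho_\mu(G)+\int\nabla\phi_\mu\cdot\zeta\,d\gamma-2\sqrt d\,\eta^2 ,
\]
and the last integral equals $\int\phi_\mu h\,d\gamma$.

The variable $\phi_\mu(G)h(G)$ has variance at most $d\eta^2$. The average of
$\lceil12d\eta^2/\eps^2\rceil$ independent copies is within $\eps/2$ of its mean
with probability at least $2/3$. For $\eta=\eps^{2/3}$ and $\eps\le d^{-C}$, this
number of copies is at most $1/\eps$, and $2\sqrt d\,\eta^2\le\eps/2$.
\end{proof}

\section{An embedding of orthogonal circuits in the convex order}\label{sec:embed}

\subsection{Admissible circuits}
Let $d\ge8$ and $n=d-7$, and let $q=2^b\ge d$. A \emph{label} is an element of
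$A=\{0,\dots,q-1\}$, and an \emph{address} is an element $a$ of $A^n$. There are
$M=q^n$ addresses. Each consists of $nb$ binary digits, and $|a|$ is the number
of these equal to $1$. For real or complex functions on $A^n$ we use the bilinear
form $\langle f,g\rangle=M^{-1}\sum_af(a)g(a)$, and for real $f$ we put
$\|f\|=\langle f,f\rangle^{1/2}$.

A \emph{gate} is specified by one of the $nb$ digits, together with an angle
$\theta$ for each pair $(a,a')$ of addresses that differ only in this digit. Our
convention is that the digit is $0$ in $a$. The gate acts on functions by
\[
\big(f(a),f(a')\big)\mapsto
\big(\cos\theta\,f(a)+\sin\theta\,f(a'),\ -\sin\theta\,f(a)+\cos\theta\,f(a')\big).
\]
If $f(a')=\ii f(a)$, both values are multiplied by $e^{\ii\theta}$. Put
$v(a)=\ii^{|a|}$.

\begin{definition}[Admissible circuit; flat function]
A product of gates $O=\Gamma_m\cdots\Gamma_1$ is an \emph{admissible circuit} if,
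for each $k$, the function $v'=\Gamma_{k-1}\cdots\Gamma_1v$ satisfies
$v'(a')=\ii v'(a)$ on every pair of $\Gamma_k$. A real function $f$ is \emph{flat}
for this circuit if $\Gamma_k\cdots\Gamma_1f$ takes its values in $[-1,1]$ for
$0\le k\le m$.
\end{definition}

\begin{example}\label{ex:fourier}
Apply one gate to each digit, with all angles equal to $\pi/4$. Each gate
multiplies $v$ by $e^{\ii\pi/4}$, so the circuit is admissible. It has $nb\le q^2$
gates, and all the entries of the matrix $O$ are $\pm M^{-1/2}$.
\end{example}

\subsection{The embedding theorem}
The next theorem writes the input and the alleged output of a circuit into a
density. The intermediate values of the computation appear nowhere in this
density, and yet the convex order checks whether the output is correct.

\begin{theorem}\label{thm:embed}
There is an absolute constant $C_0$ with the following property. Let $O$ be an
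admissible circuit with $1\le m\le q^2$ gates, and let $0<\eta\le1/4$. With every
pair $f,g:A^n\to[-1,1]$ one can associate a law
$\mathcal L(f,g)\in\mathcal N_d(\eta)$ so that, for $X\sim\mathcal L(f,g)$:
\begin{enumerate}
\item[(i)] every point has a neighborhood on which the density depends on at most
one of the $2M$ numbers $f(a)$, $g(a)$;
\item[(ii)] if $f$ is flat, then $\Delta(X)\le3\|g-Of\|$, and $X\cx G$ when $g=Of$;
\item[(iii)] if $f$ is flat and
\[
\langle f,f\rangle-\langle Of,g\rangle\ge\frac1{4q^2},\qquad
|\langle g,Ov\rangle-\langle f,v\rangle|\le q^{-C_0},
\]
then $\Delta(X)\ge\eta q^{-C_0}$.
\end{enumerate}
\end{theorem}

The idea is as follows. We place a mean-preserving spread at each pair of each
gate. A convex function that gains nothing from these spreads must be affine on
each of a family of convex cells. Consecutive cells share a segment, and hence
one directional derivative. These shared derivatives propagate exactly as values
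do in the circuit. Each cell is thin in at most eight coordinates, so after
smoothing the whole structure is dominated by a polynomial multiple of the
Gaussian density.

\begin{proof}
We first build a singular signed measure, then test it against convex functions,
and finally smooth it. Points of $\R^d$ are written
$z=(x,y,s,w)\in\R^n\times\R^4\times\R\times\R^2$, and we identify $\R^2$ with
$\mathbb C$.

\smallskip
\noindent\textbf{Steps and blocks.}
Insert an identity before and after each gate. This gives $L=3m$ \emph{steps}
$O_1,\dots,O_L$, with $O_{3k-1}=\Gamma_k$. Step $\ell$ leads from \emph{date}
$\ell-1$ to date $\ell$. Dates divisible by $3$ are called \emph{closed}, and the
others \emph{open}. The three steps and the two open dates that belong to
$\Gamma_k$ share an \emph{active index} $j$, namely that of the label $a_j$ which
contains the digit of $\Gamma_k$. The \emph{blocks} of a step are the pairs of the
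gate, or the single addresses if the step is an identity.

Put $v_\ell=O_\ell\cdots O_1v$ and $f_\ell=O_\ell\cdots O_1f$. Let $B$ be a block of
step $\ell$. By admissibility, $(v_{\ell-1}(a))_{a\in B}$ and $(v_\ell(a))_{a\in B}$
are orthonormal families in $\R^2$. The same orthogonal matrix acts on $f$ and on
both components of $v$, so we may define
\begin{equation}\label{eq:balance}
V_{\ell,B}=\sum_{a\in B}f_{\ell-1}(a)v_{\ell-1}(a)=\sum_{a\in B}f_\ell(a)v_\ell(a)\in\R^2 .
\end{equation}

\noindent\textbf{Sites.}
For $\alpha\in A$, let $J_\alpha$ be the closed interval between the Gaussian
quantiles of orders $\alpha/q+1/(4q^2)$ and $(\alpha+1)/q-1/(4q^2)$, and let
$\pi_\alpha$ be $\gamma_1$ conditioned on $J_\alpha$. The gaps between these
intervals have length at least $q^{-2}$. The intervals lie in $[-T,T]$, where
$e^{T^2/2}=2q^2$, and $1\le T\le q$. Moreover
\begin{equation}\label{eq:pibar}
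\bar\pi:=\frac1q\sum_{\alpha}\pi_\alpha\le\Big(1-\frac1{2q}\Big)^{-1}\gamma_1 .
\end{equation}
Let $y_\alpha=(t,t^2,t^3,t^4)$ with $t=\alpha/q$. For each date $\ell$, address $a$
and sign, define a product probability measure $P^\pm_{\ell,a}$ on $\R^d$ as
follows. In all cases $s=\ell/L$ and $w=\pm v_\ell(a)$. In addition:
\begin{itemize}
\item at a closed date, $x_i\sim\pi_{a_i}$ for every $i$, and $y=0$;
\item at an open date, $x_i\sim\pi_{a_i}$ for $i\ne j$, while $x_j=0$ and
$y=y_{a_j}$.
\end{itemize}

For a block $B$ of step $\ell$, put
\[
\Lambda_{\ell,B}=\sum_{a\in B}\big(P^+_{\ell-1,a}+P^-_{\ell-1,a}+P^+_{\ell,a}+P^-_{\ell,a}\big).
\]
The labels $a_i$, $i\neq j$, do not depend on $a\in B$. Hence $\Lambda_{\ell,B}$ is
the product of $\bigotimes_{i\ne j}\pi_{a_i}$ and of a measure of mass $4|B|$ in the
eight coordinates $(x_j,y,s,w)$, which we call its \emph{active factor}. Let
$\bar\Lambda_{\ell,B}$ be obtained by moving all the mass of the active factor to
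its barycenter. Finally, define
\begin{gather*}
\Theta=\frac1M\sum_{\ell,B}(\Lambda_{\ell,B}-\bar\Lambda_{\ell,B}),\qquad
D_\ell(F)=\frac1M\sum_aF(a)(P^+_{\ell,a}-P^-_{\ell,a}),\\
\sigma=\Theta+D_L(g)-D_0(f).
\end{gather*}
The measure $\Theta$ does not depend on $f$ or $g$, and it has zero mass and zero
first moment. The measure $\sigma$ has zero mass and total variation at most
$12L$.

\begin{lemma}\label{lem:yes}
If $f$ is flat and $g=Of$, then $\int u\,d\sigma\ge0$ for every convex $u$.
\end{lemma}

\begin{proof}
Write $D_L(g)-D_0(f)=\sum_\ell\big(D_\ell(f_\ell)-D_{\ell-1}(f_{\ell-1})\big)$. Then
$\sigma=M^{-1}\sum_{\ell,B}(\Lambda'_{\ell,B}-\bar\Lambda_{\ell,B})$, where
\[
\Lambda'_{\ell,B}=\sum_{a\in B}\sum_\pm\Big[(1\mp f_{\ell-1}(a))P^\pm_{\ell-1,a}
+(1\pm f_\ell(a))P^\pm_{\ell,a}\Big].
\]
This measure is nonnegative because $f$ is flat. It differs from
$\Lambda_{\ell,B}$ only in its active factor. The difference $P^+_{\ell,a}-P^-_{\ell,a}$
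has zero mass, and its first moment is $2v_\ell(a)$ in $w$ and zero in the other
coordinates. By \eqref{eq:balance}, the active factors of $\Lambda'_{\ell,B}$ and
$\Lambda_{\ell,B}$ therefore have the same mass and barycenter. Jensen's inequality
in the active coordinates gives
$\int u\,d\Lambda'_{\ell,B}\ge\int u\,d\bar\Lambda_{\ell,B}$.
\end{proof}

\begin{lemma}\label{lem:no}
There is an absolute constant $C_1\ge1$ such that the following holds with
$R=q^{C_1}$. If $f$ is flat, there is a maximum $u$ of finitely many affine
functions, with gradients in $[-R,R]^d$, such that
\[
\int u\,d\sigma=2\langle Of,g\rangle-2\langle f,f\rangle .
\]
\end{lemma}

\begin{proof}
Let $c_\beta$ be the midpoint of the gap between $J_{\beta-1}$ and $J_\beta$, and put
\[
e_\alpha(t)=2q^2\sum_{1\le\beta\le\alpha}(t-c_\beta),\qquad
e(t)=2q^2\sum_{1\le\beta<q}(t-c_\beta)_+ .
\]
Then $e_\alpha=e$ on $J_\alpha$, and $e_\alpha\le e-1$ on the other intervals. On the
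supports of the $P^\pm_{\ell,a}$, define $\Psi=\sum_ie(x_i)$ at closed dates and
$\Psi=\sum_{i\ne j}e(x_i)$ at open dates.

Fix a block $B$ of step $\ell$. The polynomial
$\alpha\mapsto-\prod_{a\in B}(\alpha-a_j)^2$ has degree at most $4$, so it equals
$p(y_\alpha)$ for an affine function $p$ on $\R^4$. (This is the usual proof that
cyclic polytopes are neighborly.) Take any $a\in B$ and define an affine function
\[
E_{\ell,B}=\sum_{i\ne j}e_{a_i}(x_i)+p(y)+
\begin{cases}
0&\text{if step $\ell$ is a gate},\\
e_{a_j}(x_j)-\lambda(s)&\text{if it is an identity}.
\end{cases}
\]
In the second case, $\lambda$ is the affine function equal to $p(0)$ at the closed
date of the step and to $e_{a_j}(0)$ at its open date. For $k\in\{\ell-1,\ell\}$ and
any address $a$, we get on the support of $P^\pm_{k,a}$
\begin{equation}\label{eq:separate}
E_{\ell,B}=\Psi\quad\text{if }a\in B,\qquad E_{\ell,B}\le\Psi-1\quad\text{if }a\notin B.
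\end{equation}

The coefficients of all the $E_{\ell,B}$ are bounded by $q^{O(1)}$. Hence there is
$K=q^{O(1)}$, $K\ge1$, such that $|E_{\ell,B}-\Psi|\le K$ on all the supports, for
all $\ell$ and $B$. Put
\[
u_{\ell,B}(z)=3E_{\ell,B}+3K\big[(2\ell-1)Ls-\ell(\ell-1)\big]+V_{\ell,B}\cdot w,
\qquad u=\max_{\ell,B}u_{\ell,B}.
\]
Flatness gives $|V_{\ell,B}|\le\sqrt2$, so all the gradients are bounded by
$q^{O(1)}$.

On the support of $P^\pm_{k,a}$, let $\tau=3\Psi+3Kk^2\pm f_k(a)$. There,
\[
u_{\ell,B}-\tau=3(E_{\ell,B}-\Psi)-3K(k-\ell)(k-\ell+1)
\pm\big(V_{\ell,B}\cdot v_k(a)-f_k(a)\big),
\]
and the last term is at most $1+\sqrt2<3$. We distinguish three cases.
\begin{itemize}
\item If $k\in\{\ell-1,\ell\}$ and $a\in B$, all three terms vanish, by
\eqref{eq:separate}, \eqref{eq:balance} and orthonormality.
\item If $k\in\{\ell-1,\ell\}$ and $a\notin B$, the sum is negative by
\eqref{eq:separate}.
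\item For all other $k$, the sum is at most $3K-6K+3\le0$.
\end{itemize}
Every $(k,a)$ falls in the first case for some $(\ell,B)$. So $u=\tau$ on all the
supports, which gives $\int u\,dD_k(F)=2\langle f_k,F\rangle$. It also follows that
$u=u_{\ell,B}$ on the support of $\Lambda_{\ell,B}$. As $u$ is convex and
$u\ge u_{\ell,B}$, this equality extends to the convex hull of that support, which
carries $\bar\Lambda_{\ell,B}$. The two measures have the same mass and first
moment. Hence $\int u\,d\Theta=0$, and the lemma follows.
\end{proof}

We now smooth $\sigma$. Let $\kappa$ be a fixed smooth even probability density
supported in $[-1,1]$. Put $r=(576Rq^5)^{-1}$ and
$\kappa_r(z)=\prod_{i=1}^dr^{-1}\kappa(z_i/r)$.

\begin{lemma}\label{lem:smooth}
The function $H=(\sigma*\kappa_r)/\gamma$ is smooth and compactly supported. For an
absolute constant $C_2\ge1$, the quantities $|H|$, $|\nabla H|$ and
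$\|D^2H\|_{\mathrm{op}}$ are at most $q^{C_2}$.
\end{lemma}

\begin{proof}
Let $\partial$ be a partial derivative of order at most $2$. Then
$|\partial\kappa_r|\le Cr^{-2}\omega$, where $\omega$ is a product of probability
densities $\omega_i$ on $[-r,r]$, each bounded by $C/r$. Since $|f|,|g|\le1$,
\[
|\sigma|\le\sum_{\ell=1}^L\nu_\ell,\qquad
\nu_\ell=\frac1M\sum_B(2\Lambda_{\ell,B}+\bar\Lambda_{\ell,B}).
\]
Group the blocks according to the labels $(a_i)_{i\ne j}$. This shows that
$\nu_\ell$ is the average, over these labels, of $\bigotimes_{i\ne j}\pi_{a_i}$ times
an active factor of mass $12$ carried by $[-T,T]\times[-1,1]^7$.

After convolution with $\omega$, each active factor is at most $12(C/r)^8$. It
vanishes outside this box enlarged by $r$, on which the Gaussian density in eight
variables is at least $cq^{-2}$. Once this bound is applied, the other factors
average to $\prod_{i\ne j}(\bar\pi*\omega_i)(x_i)$. The function $\bar\pi*\omega_i$
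vanishes outside $[-T-r,T+r]$, so \eqref{eq:pibar} gives
\[
\bar\pi*\omega_i\le\Big(1-\frac1{2q}\Big)^{-1}e^{r(T+r)}\gamma_1\le e^{C/q}\gamma_1 .
\]
There are fewer than $q$ such factors. Therefore
$|\partial(\sigma*\kappa_r)|\le q^{O(1)}\gamma$. On the support we have
$|z|\le q^2$, and Leibniz's rule completes the proof.
\end{proof}

Put $\delta=\eta q^{-C_2}$ and
\[
\mathcal L(f,g)=\gamma-\delta\,\sigma*\kappa_r=(1-\delta H)\gamma .
\]
This law belongs to $\mathcal N_d(\eta)$ by Lemma~\ref{lem:smooth}. Since
$2r<q^{-2}$, the functions $(P^+_{\ell,a}-P^-_{\ell,a})*\kappa_r$ with
$\ell\in\{0,L\}$ and $a\in A^n$ have pairwise disjoint compact supports. This
proves (i).

Suppose that $f$ is flat, and let $X'\sim\mathcal L(f,Of)$. If $u$ is convex, so is
$u*\kappa_r$, and Lemma~\ref{lem:yes} gives $X'\cx G$. For a baseline $\mu$ on
$[0,1]^d$, let $\phi$ be the convex function whose gradient maps the law of $X'$ to
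$\mu$. The integrals of $\phi*\kappa_r$ against $P^+_{L,a}$ and $P^-_{L,a}$ differ
by at most $2\sqrt2$. Proposition~\ref{prop:convex}(i) and \eqref{eq:dual} yield
\[
\varrho_\mu(X)-\varrho_\mu(G)\le\varrho_\mu(X)-\varrho_\mu(X')
\le\delta\int\phi*\kappa_r\,dD_L(Of-g)\le3\|g-Of\| .
\]
This proves (ii).

For (iii), take $u$ from Lemma~\ref{lem:no} and put
$\tilde u=(u+R\sum_iz_i)/(2R)$. Its affine pieces have gradients in $[0,1]^d$, so
$|\tilde u*\kappa_r-\tilde u|\le dr$. The first moment of $\sigma$ is
$2(\langle g,Ov\rangle-\langle f,v\rangle)$ in $w$ and zero in the other
coordinates. For $C_0$ large enough, we obtain
\[
\int\tilde u*\kappa_r\,d\sigma\le-\frac1{4Rq^2}+\sqrt2\,q^{-C_0}+12Ldr\le-\frac1{8Rq^2},
\]
where we used $12Ldr\le36q^3r=1/(16Rq^2)$. Proposition~\ref{prop:convex}(ii) gives
$\Delta(X)\ge\delta/(8Rq^2)$, which is at least $\eta q^{-C_0}$ for
$C_0\ge C_1+C_2+3$. Theorem~\ref{thm:embed} is proved.
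\end{proof}

\section{The limits of numerical computation}\label{sec:num}

\subsection{Densities given by queries}
We come to our main result. The class of risks and the accuracy are those of
Proposition~\ref{prop:single}.

\begin{theorem}\label{thm:query}
There are absolute constants $c,C,d_0>0$ such that, for all $d\ge d_0$ and all
$0<\eps\le d^{-C}$,
\[
\eps^{-cd}\le Q(d,\eps^{2/3},\eps)\le\eps^{-3d}.
\]
\end{theorem}

\begin{proof}
\emph{Lower bound.} We first show that for $d\ge d_0$, every power of two
$q\ge d$ and every $\eta\le1/4$,
\begin{equation}\label{eq:lower}
Q(d,\eta,\eta q^{-C_0})\ge\tfrac15\,q^{(d-7)/3}.
\end{equation}
Take the circuit of Example~\ref{ex:fourier}. Let $\xi,\xi'$ be independent
standard Gaussian vectors in $\R^M$. Consider two experiments,
\[
\text{(a)}\quad(F,F')=(\xi,O\xi),\qquad\qquad\text{(b)}\quad(F,F')=(\xi,\xi').
\]
In each, let $f$ and $g$ be $F/q$ and $F'/q$ truncated to $[-1,1]$, and let
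$X\sim\mathcal L(f,g)$.

Outside an event of probability at most $2(q^2+2)Me^{-q^2/2}$, no truncation
occurs and $f$ is flat. As $M\le q^q$, this probability is small when $d_0$ is
large. In experiment (a), we then have $X\cx G$.

In experiment (b), the variable $\langle\xi,\xi\rangle-\langle O\xi,\xi'\rangle$ has
mean $1$ and variance $3/M$, and
$\E|\langle\xi',Ov\rangle-\langle\xi,v\rangle|^2=2/M$. Outside a further event of
probability at most $12/M+2/q^2$, we therefore have
\[
\langle f,f\rangle-\langle Of,g\rangle\ge\frac1{2q^2},\qquad
|\langle g,Ov\rangle-\langle f,v\rangle|\le M^{-1/2}.
\]
If $d_0\ge2C_0+7$, Theorem~\ref{thm:embed}(iii) applies and gives
$\Delta(X)\ge\eta q^{-C_0}$.

Choose $d_0$ so that the exceptional events have total probability at most $1/20$
in each experiment. An algorithm that ranks with margin $\eta q^{-C_0}$ then
accepts with probability at least $19/30$ in (a), and at most $11/30$ in (b). By
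Theorem~\ref{thm:embed}(i), each of its queries can be answered by reading one
coordinate of $(F,F')$. If it made at most $M^{1/3}/5$ queries,
Proposition~\ref{prop:forr} would bound the difference of the two probabilities
by $1/6$. This is less than $8/30$, which proves \eqref{eq:lower}.

Now take $\eta=\eps^{2/3}$, and let $q$ be the largest power of two with
$q^{C_0}\le\eps^{-1/3}$. Then $\eta q^{-C_0}\ge\eps$. If $\eps\le d^{-C}$ with $C$
large, we also have $q\ge d$ and $q^2\ge\eps^{-1/(3C_0)}$. For $d\ge20$, the right
side of \eqref{eq:lower} is at least $q^{d/6}\ge\eps^{-d/(36C_0)}$.

\emph{Upper bound.} Cover $[-d/\eps,d/\eps]^d$ by a grid of cubes of side
$\eps/d$. At most $(3d^2/\eps^2)^d\le\eps^{-3d}$ cubes are needed. Let $\hat h$ be
equal on each cube to the value of $h$ at its center, and to zero elsewhere. The
uncovered set has Gaussian measure at most $\eps^2/d$, so
$\|h-\hat h\|_{L^2(\gamma)}\le2\eta\eps/\sqrt d$. By Proposition~\ref{prop:single},
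\[
\Big|\Delta(X)-\sup_\mu\int\phi_\mu\hat h\,d\gamma\Big|
\le2\eta\eps+2\sqrt d\,\eta^2<\eps/2 .
\]
We accept if and only if this supremum is below $\eps/2$.
\end{proof}

\begin{remark}[Samples]
Access to independent samples of $X$ does not help. Rejection sampling from
$\gamma$ produces one with at most $5/4$ queries on average. So $t$ samples and
queries can be simulated by $125t$ queries, except with probability $1/100$. The
proof has room for this error.
\end{remark}

\begin{remark}[Strict dominance]
The difficulty does not come from risks on the boundary of the convex order.
Replace the benchmark by $(1+\eps/d)G$. Since $\varrho_\mu(G)\le d/\sqrt{2\pi}$, the
risks that had to be rejected still have excess risk above $\eps/2$. Those that
had to be accepted are now dominated by a strict contraction of the benchmark.
\end{remark}

The margin above is small because the risks are almost Gaussian. For general
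well-conditioned risks it can be taken close to $d$, which is the order of the
largest value of $\varrho_\mu(G)$ itself.

\begin{theorem}\label{thm:large}
Let $0<\theta<1$, and let $D$ be large enough in terms of $\theta$. Consider the
laws $e^{-W}$ on $\R^D$ with $W$ smooth and all eigenvalues of its Hessian in
$[1/2,3/2]$. Ranking on this class with margin $D^{1-\theta}$ takes at least
$\exp(D^{c\theta})$ queries.
\end{theorem}

\begin{proof}
Let $d=\lfloor D^{\theta/(C_0+2)}\rfloor$ and $k=\lfloor D/d\rfloor$, and let $q$ be
the power of two in $[d,2d)$. Given $X$ with law in $\mathcal N_d(1/4)$, form
$\tilde X\in L^2_D$ from $k$ independent copies of $X$ and $D-kd$ further
independent standard Gaussian variables. Its law is in the stated class, and one
query to it can be answered with $k$ queries to the law of $X$.

If $X\cx G$, replacing the copies one at a time shows that $\tilde X$ is dominated
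by the standard Gaussian vector of $\R^D$. Maximal correlation is additive when
both laws are products, so $\Delta(\tilde X)\ge k\Delta(X)$. For large $D$ we have
$kq^{-C_0}/4\ge D^{1-\theta}$. By \eqref{eq:lower}, at least
$q^{(d-7)/3}/(5k)\ge e^d$ queries are needed.
\end{proof}

\subsection{Densities given by a program}
Theorem~\ref{thm:query} leaves open the possibility that an algorithm could
exploit a formula for the density. Call a law $(1+h)\gamma$ \emph{$C$-explicit} if
it is given by a program of length at most $d^C$ which evaluates $h$ to any
precision $\delta\in(0,1)$ in time $(d/\delta)^C$. Recall that $\mathsf{BPP}$ and
$\mathsf{BQP}$ are the classes of languages decided in polynomial time, with
bounded error, by randomized and by quantum algorithms respectively.

\begin{theorem}\label{thm:explicit}
There is an absolute constant $C$ with the following property. Suppose that a
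randomized algorithm, running in time polynomial in $d$, estimates $\Delta(X)$
within $d^{-C}$ with probability at least $2/3$ for all $C$-explicit laws in
$\mathcal N_d(1/d)$. Then $\mathsf{BPP}=\mathsf{BQP}$. In particular, by
\cite{Sho}, integers can then be factored in randomized polynomial time.
\end{theorem}

\begin{proof}
Fix a language in $\mathsf{BQP}$ and an input of large length $N$.
Proposition~\ref{prop:bqp} provides a quantum circuit with $t\ge N$ gates on $k$
qubits. Let $\psi_0=\delta_0,\psi_1,\dots,\psi_t$ be its successive states. They
are unit vectors in $\ell^2(\{0,1\}^k)$.

\smallskip
\noindent\textbf{Spreading the states.}
For $\Xi$ a function on $\{0,1\}^k\times\{0,1\}^k$, put
\[
(S\Xi)(\mathbf p,\mathbf x)=2^{-k/2}\sum_{\mathbf y}(-1)^{\mathbf p\cdot\mathbf y}\,
\Xi(\mathbf y,\mathbf x\oplus\mathbf y).
\]
This orthogonal map is a tensor product of $k$ maps on two qubits. Each is a
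controlled NOT followed by a Hadamard gate, hence a product of Hadamard and sign
gates.

Let $p=k+t$. Let $\chi:\{0,1\}^k\to\{\pm1\}$ be a $2p$-wise independent family of
uniform signs, obtained from one bit of a random polynomial of degree less than
$2p$ over the field with $2^k$ elements. Put
$Z_\tau=2^{k/2}S(\psi_\tau\otimes\chi)$. Then $Z_0(\mathbf p,\mathbf x)=\chi(\mathbf x)$.
Since $S$ is a tensor product, $Z_\tau$ is obtained from $Z_{\tau-1}$ by $O(1)$
Hadamard and sign gates. Each entry of $Z_\tau$ has the form
$\sum_{\mathbf y}\pm\psi_\tau(\mathbf y)\chi(\mathbf x\oplus\mathbf y)$, so by
Khintchine's inequality its moment of order $2p$ is at most $(2p)^p$. Outside an
event of probability at most $(t+1)4^k4^{-p}=(t+1)4^{-t}$, all entries of all the
$Z_\tau$ are therefore at most $\sqrt{8p}$ in absolute value.

\smallskip
\noindent\textbf{Simulation by an admissible circuit.}
Let $d$ be a large constant multiple of $p$, and let $q$ be the power of two in
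$[d,2d)$. Write an address as $(0,\mathbf c)$ or $(1,\mathbf c)$, according to its
first digit. With a real function $F$ associate the complex function
\[
\hat F(\mathbf c)=\ii^{-|\mathbf c|}\big(F(0,\mathbf c)-\ii F(1,\mathbf c)\big).
\]
This correspondence is an isometry for the counting measures.

Choose a target digit other than the first, and an angle $\theta$ that depends on
neither of these two digits. Apply the gate with angle $\theta$ to the target
digit, and then the gate with angle $-\theta$ to the first digit. The first gate
sends $v$ to $e^{\ii\theta}v$, and the second restores $v$. Any product of such
double gates is thus admissible and fixes $v$. A direct computation shows that the
first gate acts on $\hat F$ as $e^{\ii\theta\mathsf X}$, where $\mathsf X$ flips the
target digit, and that the second acts as $e^{-\ii\theta}$.

We keep $\hat F$ proportional to $(1,-1)$ in the second digit. With that digit as
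target, a double gate multiplies $\hat F$ by $e^{-2\ii\theta}$. This gives every
diagonal unitary map on the remaining digits, and in particular the sign gates.
The Hadamard gate equals
$\operatorname{diag}(1,-\ii)\,e^{\ii\pi\mathsf X/4}\operatorname{diag}(1,-\ii)$, so
it takes three double gates.

Use the next $2k$ digits for $(\mathbf p,\mathbf x)$, and define $f$ by
$\hat f=q^{-1}(1,-1)\otimes Z_0$, constant in the unused digits. We obtain an
admissible circuit $O$ with $O(t)\le q^2$ gates, such that $Ov=v$ and
$\widehat{Of}=q^{-1}(1,-1)\otimes Z_t$. A gate increases the supremum norm by a
factor of at most $\sqrt2$. All intermediate values are therefore $O(\sqrt p/q)$,
and $f$ is flat. Moreover
\[
\langle f,f\rangle=\frac1{2q^2},\qquad\langle Of,f\rangle=\frac{\psi_t(0)}{2q^2}.
\]

\noindent\textbf{The reduction.}
Let $X\sim\mathcal L(f,f)$, with $\eta=1/d$. If the input is in the language, then
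$\|f-Of\|^2\le2^{-N}$, and Theorem~\ref{thm:embed}(ii) gives
$\Delta(X)\le3\cdot2^{-N/2}$. Otherwise Theorem~\ref{thm:embed}(iii) gives
$\Delta(X)\ge d^{-1}(2d)^{-C_0}$. As $d$ is polynomial in $N$, an estimate within
$d^{-C}$ separates the two cases.

It remains to check that the law is explicit. At a given point $z$ and for a given
step, at most one choice of the labels $(a_i)_{i\ne j}$ contributes to $H(z)$, and
it is read off from $z$. So $H(z)$ is a sum of $O(Lq)$ terms. Their coefficients,
and the vectors $v_\ell(a)$ that they involve, are computable in polynomial time.
Each term is a product of $d$ one-dimensional convolutions, each divided by
$\gamma_1$. After the weight $1/M$ is distributed, all but eight of these factors
are at most $e^{C/q}$, and the others are at most $q^{O(1)}$. Riemann sums thus
give $h(z)$ within $\delta$ in time polynomial in $d/\delta$.
\end{proof}

\subsection{Risk sharing and projection}
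Consider an agent with quadratic loss who holds $X$. She may cede any part $Z$ of
it to a reinsurer, who charges the strongly coherent premium $\varrho_\gamma(Z)$.
The least total cost is the law invariant convex functional
\[
\mathcal S(X)=\inf_{Z\in L^2_d}\Big\{\varrho_\gamma(Z)+\tfrac12\E|X-Z|^2\Big\}.
\]
We also consider the cost of projection in the convex order, studied in
\cite{ACJ,GJ},
\[
\mathcal P(X)=\inf\{\E|X-Y|^2:\ Y\cx G\}.
\]
On almost Gaussian risks, each of the two criteria that enter $\mathcal S$ is
evaluated by a plain Monte Carlo average. Their optimal combination is not.

\begin{theorem}\label{thm:sharing}
There are absolute constants $c,C,d_0>0$ such that the following holds for
$d\ge d_0$ and $\eps\le d^{-C}$. Estimating either $\mathcal S(X)$ or
$\mathcal P(X)$ on $\mathcal N_d(\eps^{2/3})$, within $\eps^2/(10d)$ and with
probability at least $2/3$, takes at least $\eps^{-cd}$ queries.
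\end{theorem}

\begin{proof}
Suppose that $X\cx G$. Then $\mathcal P(X)=0$. For $Z$ with law $\nu$,
Proposition~\ref{prop:convex}(i) gives
$\varrho_\gamma(Z)=\varrho_\nu(G)\ge\varrho_\nu(X)\ge\E[X\cdot Z]$. So $Z=0$ is
optimal, and $\mathcal S(X)=\frac12\E|X|^2$.

Suppose instead that $\Delta(X)\ge\eps$. Let $U\sim\mu$, with $\mu$ carried by
$[0,1]^d$. The choice $Z=tU$, with $t>0$, gives
\[
\mathcal S(X)\le\tfrac12\E|X|^2-t\big(\E[X\cdot U]-\varrho_\mu(G)\big)+\tfrac12t^2d .
\]
Taking $t=\eps/d$ and optimizing over $U$ and $\mu$, we get
$\mathcal S(X)\le\frac12\E|X|^2-\eps^2/(2d)$. Likewise, for $Y\cx G$,
\[
\E[X\cdot U]-\varrho_\mu(G)\le\E[(X-Y)\cdot U]\le\big(d\,\E|X-Y|^2\big)^{1/2},
\]
so $\mathcal P(X)\ge\eps^2/d$.

The moment $\E|X|^2=d+\E[(|G|^2-d)h(G)]$ can be estimated within $\eps^2/(10d)$,
with probability $9/10$, from $O(d^3\eps^{-4})$ queries. The median of $O(1)$ runs
raises the success probability of the given algorithm to $9/10$ as well. Hence, if
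that algorithm makes $N$ queries, then $Q(d,\eps^{2/3},\eps)=O(N+d^3\eps^{-4})$. The
result follows from Theorem~\ref{thm:query}, after adjusting $c$ and $d_0$.
\end{proof}

\section*{Conclusion}

Maximal correlation measures extend Kusuoka's representation to random vectors,
but the practical test that comes with it in dimension one does not extend. Even
next to the Gaussian law, comparing two risks by all these measures costs a fixed
power of the size of a grid on $\R^d$. The reason is that the convex order can
verify linear relations among exponentially many values of a density, which no
small set of those values reveals. Efficient methods for multivariate dominance,
martingale transport and risk sharing must therefore rely on more than smoothness
and log-concavity.

We have not identified the constant in the exponent of Theorem~\ref{thm:query}.
Nor do we settle whether a single measure $\varrho_\mu$, with a Gaussian or uniform
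baseline, can be computed to inverse polynomial accuracy in polynomial time for
every log-concave risk. Proposition~\ref{prop:single} covers only risks close to
the Gaussian.

\appendix

\section{Results on optimal transportation}

The first statement is Brenier's theorem \cite[Theorem~2.12]{Vil}, in the case
that we use.

\begin{proposition}\label{prop:brenier}
Let $Y\in L^2_d$ have a positive density, and let $\mu$ be carried by $[0,1]^d$.
There is a convex $\phi:\R^d\to\R$, with $\nabla\phi\in[0,1]^d$ almost everywhere,
such that $\nabla\phi(Y)\sim\mu$ and
$\varrho_\mu(Y)=\E[Y\cdot\nabla\phi(Y)]=\E\phi(Y)+\int\phi^*d\mu$.
\end{proposition}

By Young's inequality, this function satisfies
\begin{equation}\label{eq:dual}
\varrho_\mu(X)-\varrho_\mu(Y)\le\E\phi(X)-\E\phi(Y)\qquad\text{for all }X\in L^2_d .
\end{equation}

\begin{proposition}[Strassen \cite{Str}]\label{prop:strassen}
For $X,Y\in L^2_d$, one has $X\cx Y$ if and only if there is a coupling $(X',Y')$
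of their laws with $\E[Y'\mid X']=X'$.
\end{proposition}

\section{Results from complexity theory}

The next statement is a weak form of the Gaussian distinguishing bound of
Aaronson and Ambainis \cite{AA}, who reach the exponent $1/2$ up to a logarithmic
factor. We include a short proof.

\begin{proposition}\label{prop:forr}
Let $O$ be an orthogonal $M\times M$ matrix with entries $\pm M^{-1/2}$, and let
$\xi,\xi'$ be independent standard Gaussian vectors in $\R^M$. If a randomized
algorithm reads adaptively at most $M^{1/3}/5$ coordinates of its input, then its
acceptance probabilities on $(\xi,O\xi)$ and on $(\xi,\xi')$ differ by at most
$1/6$.
\end{proposition}

\begin{proof}
We may assume that the algorithm is deterministic and reads exactly $t$ distinct
coordinates, with $1\le t\le M^{1/3}/5$. On $(\xi,\xi')$ the successive answers are
independent standard Gaussian variables.

The covariance matrix of $(\xi,O\xi)$ has unit diagonal, and its other entries are
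at most $M^{-1/2}$ in absolute value. Let $\zeta$ be the vector of past answers,
$\Sigma$ the covariance matrix of the coordinates already read, and $\beta$ their
covariance with the next one. Then $\Sigma\ge I/2$ and $|\beta|^2\le t/M$. Given
the past, the next answer has law $N(m,1-\vartheta)$, where
\[
m^2=(\beta^T\Sigma^{-1}\zeta)^2\le\frac{4t|\zeta|^2}M,\qquad
\vartheta=\beta^T\Sigma^{-1}\beta\le\frac{2t}M\le\frac12 .
\]
The relative entropy of $N(0,1)$ with respect to this law is at most
$m^2+\vartheta$. On $(\xi,\xi')$ we have $\E|\zeta|^2\le t$. By the chain rule, the
relative entropy between the two laws of the transcript is at most $6t^3/M$.
Pinsker's inequality bounds their total variation distance by
$(3t^3/M)^{1/2}<1/6$.
\end{proof}

Lastly, we state the standard normal form for quantum computations. A
\emph{Hadamard gate} applies the matrix
$2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ to one qubit.
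A \emph{sign gate} multiplies the state by a function with values $\pm1$ of at
most three qubits.

\begin{proposition}\label{prop:bqp}
Fix a language in $\mathsf{BQP}$. From an input of length $N$ one can compute, in
polynomial time, a circuit of at least $N$ Hadamard and sign gates with the
following property. Its final state $\psi$, when it is started at $\delta_0$,
satisfies $\psi(0)\ge1-2^{-N}$ if the input is in the language, and $\psi(0)\le0$
otherwise.
\end{proposition}

This follows from error reduction and the universality of the Hadamard and
Toffoli gates \cite{Shi}. The Toffoli and NOT gates are sign gates conjugated by a
Hadamard gate. One runs the computation, changes the sign of the rejecting states,
and runs the computation backwards. Then $\psi(0)$ is the probability of
acceptance minus the probability of rejection.

\begin{thebibliography}{99}

\bibitem{AA} S.~Aaronson and A.~Ambainis, Forrelation: a problem that optimally
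separates quantum from classical computing, \emph{SIAM J. Comput.} 47 (2018).

\bibitem{ACJ} A.~Alfonsi, J.~Corbetta and B.~Jourdain, Sampling of probability
measures in the convex order by Wasserstein projection, \emph{Ann. Inst. Henri
Poincar\'e Probab. Stat.} 56 (2020).

\bibitem{AB} J.~Altschuler and E.~Boix-Adser\`a, Wasserstein barycenters are
NP-hard to compute, \emph{SIAM J. Math. Data Sci.} 4 (2022).

\bibitem{BHP} M.~Beiglb\"ock, P.~Henry-Labord\`ere and F.~Penkner,
Model-independent bounds for option prices: a mass transport approach,
\emph{Finance Stoch.} 17 (2013).

\bibitem{CDG} G.~Carlier, R.-A.~Dana and A.~Galichon, Pareto efficiency for the
concave order and multivariate comonotonicity, \emph{J. Econom. Theory} 147
(2012).

\bibitem{DFK} M.~Dyer, A.~Frieze and R.~Kannan, A random polynomial-time algorithm
for approximating the volume of convex bodies, \emph{J. ACM} 38 (1991).

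\bibitem{EGH} I.~Ekeland, A.~Galichon and M.~Henry, Comonotonic measures of
multivariate risks, \emph{Math. Finance} 22 (2012); arXiv:2102.04175.

\bibitem{GJ} N.~Gozlan and N.~Juillet, On a mixture of Brenier and Strassen
theorems, \emph{Proc. Lond. Math. Soc.} 120 (2020).

\bibitem{GO} G.~Guo and J.~Ob{\l}\'oj, Computational methods for martingale optimal
transport problems, \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{HHL} A.~Harrow, A.~Hassidim and S.~Lloyd, Quantum algorithm for linear
systems of equations, \emph{Phys. Rev. Lett.} 103 (2009).

\bibitem{KKRW} J.~Kim, Y.-H.~Kim, Y.~Ruan and A.~Warren, Statistical inference of
convex order by Wasserstein projection, preprint (2024).

\bibitem{KM} G.~Koshevoy and K.~Mosler, Lift zonoids, random convex hulls and the
variability of random vectors, \emph{Bernoulli} 4 (1998).

\bibitem{Kus} S.~Kusuoka, On law invariant coherent risk measures, \emph{Adv.
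Math. Econ.} 3 (2001).

\bibitem{LV} L.~Lov\'asz and S.~Vempala, Fast algorithms for logconcave functions:
sampling, rounding, integration and optimization, \emph{Proc. 47th IEEE FOCS}
(2006).

\bibitem{NR} J.~Niles-Weed and P.~Rigollet, Estimation of Wasserstein distances in
the spiked transport model, \emph{Bernoulli} 28 (2022).

\bibitem{Rus} L.~R\"uschendorf, Law invariant convex risk measures for portfolio
vectors, \emph{Statist. Decisions} 24 (2006).

\bibitem{Shi} Y.~Shi, Both Toffoli and controlled-NOT need little help to do
universal quantum computing, \emph{Quantum Inf. Comput.} 3 (2003).

\bibitem{Sho} P.~Shor, Polynomial-time algorithms for prime factorization and
discrete logarithms on a quantum computer, \emph{SIAM J. Comput.} 26 (1997).

\bibitem{Str} V.~Strassen, The existence of probability measures with given
marginals, \emph{Ann. Math. Statist.} 36 (1965).

\bibitem{TSK} B.~Ta\c{s}kesen, S.~Shafieezadeh-Abadeh and D.~Kuhn, Semi-discrete
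optimal transport: hardness, regularization and numerical solution, \emph{Math.
Program.} 199 (2023).

\bibitem{Vil} C.~Villani, \emph{Topics in Optimal Transportation}, American
Mathematical Society, 2003.

\bibitem{WZ} J.~Wiesel and E.~Zhang, An optimal transport-based characterization
of convex order, \emph{Depend. Model.} 11 (2023).

\end{thebibliography}

\end{document}
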